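\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\renewcommand{\t}{\mathfrak t}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\X{\mathfrak X}
\newcommand\D{\mathcal D}
\newcommand\Y{\mathcal Y}
\newcommand\TT{\mathcal T}
\newcommand\Oo{\mathcal O}
\newcommand\Aut{\mathcal Aut}
\newcommand\reg{\mathrm{reg}}
\newcommand\sing{\mathrm{sing}}
\newcommand\ri{\operatorname{ri}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\pair[2]{\langle #1,#2\rangle}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Prob}[Thm]{Problem}
\numberwithin{equation}{section}

\title[Holomorphically convex Hamiltonian spaces]{Classification of multiplicity free Hamiltonian actions of complex tori on holomorphically convex spaces}
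\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider a generically free Hamiltonian action of $T\cong(\C^\times)^n$ on a normal complex space $X$ of dimension $2n$ with a symplectic form on its smooth locus. Losev classified such actions when $X$ is a Stein manifold. We classify them when $X$ is only holomorphically convex, with no condition on the singularities. The invariants are a Stein manifold $Y$, an \'etale map $Y\to\t^*$, a divisor on $Y$, a system of zonotopal tilings and a cohomology class of degree two. All such 5-tuples occur. As an application we prove, over $\C$, the conjecture of Arbo and Proudfoot that every hypertoric variety comes from a zonotopal tiling.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $T\cong(\C^\times)^n$ be a torus with Lie algebra $\t$, character lattice $\X\subset\t^*$ and cocharacter lattice $\Lambda\subset\t$. An element $\xi\in\t$ is a linear function on $\t^*$. We write $H_\xi$ for this function and for its pull-backs.

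By a {\it multiplicity free} (MF) {\it Hamiltonian $T$-space} we mean a connected normal complex space $X$ of dimension $2n$ equipped with
\begin{itemize}
\item[(H1)] a holomorphic action of $T$ that is free on a dense open subset;
\item[(H2)] an invariant holomorphic symplectic form $\omega$ on $X_\reg$;
\item[(H3)] an invariant holomorphic {\it moment map} $\mu:X\to\t^*$, so that $\omega(\xi_*,\cdot)=dH_\xi$ on $X_\reg$, where $\xi_*$ is the vector field defined by $\xi\in\t$.
\end{itemize}
For Stein spaces and for algebraic actions, (H1) holds as soon as the action is effective. We do not require $\omega$ to extend to a resolution of singularities. Isomorphisms are understood to preserve the action, $\omega$ and $\mu$.

The prototype for the classification of such spaces is Delzant's theorem \cite{D} on compact tori. Its holomorphic counterpart is due to Losev \cite{L}, who treated the case where $X$ is smooth and Stein. His invariants are the quotient $Y$, an \'etale map $Y\to\t^*$, a set of divisors on $Y$ subject to a unimodularity (Delzant) condition, and some classes in the second cohomology of $Y$.

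The hypertoric varieties of \cite{BD,HS} are MF Hamiltonian spaces, but most of them are singular or contain compact curves. Arbo and Proudfoot \cite{AP} constructed a conical MF Hamiltonian variety from any zonotopal tiling, and conjectured that there are no others. Namikawa \cite{N1}, building on \cite{L}, proved that an {\it affine} conical MF Hamiltonian variety {\it with a projective symplectic resolution} is analytically isomorphic to a hypertoric variety. In \cite{N2} he made the isomorphism algebraic when $\omega$ has weight $2$. According to \cite{N2}, the latter theorem was also announced by A.~Hubbard, with a proof using Cox rings. We have not seen that work, and it may have further overlap with Theorem \ref{Thm:3} below.

In this paper we classify all {\it holomorphically convex} MF Hamiltonian $T$-spaces. This class contains all the holomorphic examples just mentioned. We assume no smoothness, resolution, projectivity or conical structure.

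Let $X$ be such a space. Let $r:X\to X_0$ be its Remmert reduction, $Y$ the categorical quotient of the Stein $T$-space $X_0$, and $\pi:X\to Y$ the composite map. Then $\mu=\psi\circ\pi$ for a unique $\psi:Y\to\t^*$. We will see that $Y$ is a connected Stein {\it manifold} and that $\psi$ is \'etale, however singular $X$ is. These are our first two invariants.

Fix a basis $\chi_1,\dots,\chi_n$ of $\X$, and order $\Lambda$ lexicographically with respect to it. A {\it wall} in $Y$ is a connected component $D$ of a set $\{H_\nu=\lambda\}$, where $\lambda\in\C$ and $\nu=\nu_D\in\Lambda$ is primitive and positive. The third invariant is a locally finite sum of walls $\D=\sum m_DD$ with positive integer coefficients.

The fourth invariant is combinatorial. Let $\nu_i$, $i\in I$, be finitely many distinct primitive positive vectors, and let $m_i$ be positive integers. Put
$$Q=\prod_{i\in I}[0,m_i],\qquad p:\R^I\to\Lambda_\R,\quad p(k)=\sum k_i\nu_i.$$
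A {\it box} is a set $B=\prod[a_i,b_i]\subset Q$ with integers $a_i\le b_i$. For $\chi\in\X$ let $B^\chi\subset B$ be the box on which $\chi\circ p$ attains its minimum over $B$. The faces of the zonotope $p(B)$ are the sets $p(B^\chi)$. Writing $\ri$ for the relative interior, we call a set $\TT$ of boxes a {\it tiling} if
\begin{itemize}
\item[(T1)] $B\in\TT$ implies $B^\chi\in\TT$ for all $\chi\in\X$;
\item[(T2)] $p(Q)$ is the disjoint union of the sets $\ri p(B)$, $B\in\TT$.
\end{itemize}
The tiling $\{Q^\chi\}_{\chi\in\X}$ is called {\it trivial}. A box is {\it unimodular} if the list containing $b_i-a_i$ copies of each $\nu_i$ is a part of a basis of $\Lambda$. For $J\subset I$, let $\TT_J$ be the set of projections to $\R^J$ of the boxes of $\TT$.

For $y\in Y$ let $I_y$ be the set of walls of $\D$ through $y$. A {\it tiling of $\D$} is a family $\TT=(\TT_y)_{y\in Y}$, where $\TT_y$ is a tiling for $(\nu_D,m_D)_{D\in I_y}$, such that $\TT_{y'}=(\TT_y)_{I_{y'}}$ for all $y'$ close to $y$.

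The last invariant is a class $c\in H^2(Y,\C\oplus\Lambda)$. By a {\it 5-tuple} we mean any collection $\Y=(Y,\psi,\D,\TT,c)$ of the kind just described. A {\it morphism} $\Y\to\Y'$ is a holomorphic map $\varphi:Y\to Y'$ such that
$$\psi=\psi'\circ\varphi,\qquad \D=\varphi^*\D',\qquad \TT_y=\TT'_{\varphi(y)},\qquad c=\varphi^*c'.$$
The 5-tuple $\Y_X$ of $X$ is constructed in Section \ref{S:uniq}.

\begin{Thm}\label{Thm:1}
Let $X,X'$ be holomorphically convex MF Hamiltonian $T$-spaces. Every morphism $\Y_X\to\Y_{X'}$ lifts to an isomorphism $X\cong Y\times_{Y'}X'$. The spaces $X,X'$ are isomorphic if and only if their 5-tuples are.
\end{Thm}

\begin{Thm}\label{Thm:2}
Every 5-tuple is isomorphic to $\Y_X$ for some holomorphically convex MF Hamiltonian $T$-space $X$. This space is Stein if and only if all tilings $\TT_y$ are trivial. It is smooth if and only if all their boxes are unimodular.
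\end{Thm}

Imposing both conditions, we recover the classification of \cite{L}; see Remark \ref{Rem:c} concerning the class $c$. Along the way we find a local normal form for an arbitrary MF Hamiltonian space near any point with algebraic stabilizer (Theorem \ref{Thm:loc}).

Now let $X$ be an MF Hamiltonian $T$-space all of whose data are algebraic. We call it {\it conical of weight $\ell>0$} if $\C[X]$ is finitely generated, $X\to\Spec\C[X]$ is proper, and $X$ is given an algebraic $\C^\times$-action with the following properties. It commutes with $T$, it scales $\omega$ with weight $\ell$, and it grades $\C[X]$ nonnegatively with $\C[X]_0=\C$. We then shift $\mu$ by a constant to make it homogeneous of weight $\ell$.

\begin{Thm}\label{Thm:3}
Up to algebraic $\C^\times$-equivariant isomorphism, conical MF Hamiltonian $T$-varieties of weight $\ell$ are in bijection with triples $(\D,\TT,\gamma)$. Here $\D=\sum m_i\{H_{\nu_i}=0\}$ is a finite sum of walls in $\t^*$, $\TT$ is a tiling for $(\nu_i,m_i)$, and $\gamma\in\Lambda$ is an interior point of $\ell\,p(Q)$. Every complex hypertoric variety in the sense of \cite[Definition 1.1]{AP} arises from a zonotopal tiling by the construction of that paper.
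\end{Thm}

The paper is organized as follows. In Section \ref{S:gen} we show that $\psi$ is \'etale. Section \ref{S:mod} introduces the local models. They are the varieties of \cite{AP}, obtained from Lawrence toric varieties as in \cite{HS,AP}, and we prove the properties we need. The main work is in Section \ref{S:loc}, where we show that there are no other local models. There we encode an action by polytopes attached to divisors on the quotient, an idea taken from Altmann and Hausen \cite{AH}, and observe that $\omega$ forces these polytopes to be segments. Section \ref{S:aut} treats the sheaf of automorphisms. Theorems \ref{Thm:1} and \ref{Thm:2} are proved in Sections \ref{S:uniq} and \ref{S:ex}, where the passage from local to global follows \cite{L}. Theorem \ref{Thm:3} is proved in Section \ref{S:con}.

\section{Generalities on MF Hamiltonian $T$-spaces}\label{S:gen}
Complex spaces are Hausdorff and second countable. A function $f$ is {\it semiinvariant of weight $\chi$} if $f(gx)=\chi(g)f(x)$. For a space $X$ over $Y$ and $U\subset Y$, we write $X_U$ for the preimage of $U$. Let $K\subset T$ be the maximal compact subgroup. We use three results of Snow \cite{S} and Heinzner \cite{H}.
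\begin{itemize}
\item[(S1)] A normal Stein $T$-space $X$ has a categorical quotient $\pi:X\to Y$. The space $Y$ is normal and Stein, $\pi$ is onto, and $\Oo_Y=(\pi_*\Oo_X)^T$. Each fiber has exactly one closed orbit, and it lies in the closure of every orbit of that fiber.
\item[(S2)] Each $y\in Y$ has a neighborhood $U$ such that $X_U$ admits a closed equivariant embedding over $U$ into $U\times W$, where $W$ is a finite dimensional $T$-module. This is a consequence of the slice theorem.
\item[(S3)] A Stein space $N$ with an action of $K$ by holomorphic automorphisms is an open $K$-stable subset of a Stein $T$-space $N^\C=T\cdot N$. Every $K$-equivariant holomorphic map from $N$ to a holomorphic $T$-space extends $T$-equivariantly to $N^\C$.
\end{itemize}
We also record two elementary facts.
\begin{itemize}
\item[(E1)] Let $E$ be a hypersurface in a manifold $U$, and $D$ an irreducible component of $E$. If a holomorphic function or form on $U\setminus E$ extends across one point of the connected set $D\cap E_\reg$, it extends across all of them: consider the negative Laurent coefficients. If this happens for every $D$, it extends to $U$.
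\item[(E2)] A local homeomorphism from a Hausdorff space that is injective on a dense open subset $\Omega$ is injective. Otherwise two disjoint open sets would map homeomorphically onto the same set, and the images of their intersections with $\Omega$ would meet.
\end{itemize}

The next lemma is a form of the classical purity theorem.

\begin{Lem}\label{Lem:pure}
Let $f:A\to\C^m$ be holomorphic, with $A$ normal of pure dimension $m$.
\begin{enumerate}
\item If $f$ has a local section through $a\in A$, then $f$ is a local isomorphism at $a$.
\item If $f$ is a local isomorphism outside an analytic subset of codimension $\ge2$, then it is a local isomorphism everywhere.
\end{enumerate}
\end{Lem}
\begin{proof}
A section embeds an $m$-dimensional germ into the irreducible germ $(A,a)$, so it is an isomorphism. This proves (1).

In (2), lift the coordinate vector fields to the set where $f$ is a local isomorphism. By normality the lifts extend to derivations of $\Oo_A$. These have local flows $\phi^1,\dots,\phi^m$, because in a local embedding they extend to vector fields preserving the ideal of $A$. The map $f(a)+u\mapsto\phi^1_{u_1}\cdots\phi^m_{u_m}(a)$ is a section through $a$.
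\end{proof}

\begin{Prop}\label{Prop:etale}
Let $X$ be a Stein MF Hamiltonian $T$-space, and let $X^\circ$ be the set of smooth points with trivial stabilizer.
\begin{enumerate}
\item $X\setminus X^\circ$ is analytic of codimension $\ge2$.
\item $Y$ is smooth, $\psi$ is \'etale, and $\pi$ is a submersion on $X^\circ$.
\item In the situation of {\rm(S2)}, $X_U$ has nonzero semiinvariants of every weight. They can be taken to be monomials in semiinvariant coordinates on $W$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) By (S2), only finitely many stabilizers occur on $X_U$, and they are algebraic. So the non-free locus in $X_U$ is the union of the fixed loci of finitely many nontrivial elements of finite order. In $X_\reg$ these loci are proper symplectic submanifolds, hence of codimension $\ge 2$. The same bound holds for $X_\sing$ by normality.

(2) By (H3), $\mu$ is a submersion on $X^\circ$. The rank of $\pi$ there is at least $n$ because $\mu=\psi\circ\pi$, and at most $n$ because $\pi$ is invariant. Hence $\dim Y=n$. Composing local sections of $\mu$ with $\pi$ and using Lemma \ref{Lem:pure}(1), we see that $\psi$ is a local isomorphism on $\pi(X^\circ)$.

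Let $Z$ be the analytic set where $\psi$ is not a local isomorphism. Suppose that $Z$ has a component of codimension one. Near a general point of this component, $Y$ is smooth and $Z$ is given by one equation. As $\pi$ is onto, $\pi^{-1}(Z)$ has codimension one. But $\pi^{-1}(Z)\subset X\setminus X^\circ$, contradicting (1). So Lemma \ref{Lem:pure}(2) applies.

(3) By (1) and (2), there is $x\in X^\circ\cap X_U$ whose fiber $F=\pi^{-1}(\pi(x))$ satisfies $\dim(F\setminus X^\circ)\le n-2$. View $F$ as a closed subset of $W$. The orbit $Tx\cong T$ is affine, so its boundary is empty or has dimension $n-1$. The boundary consists of smaller orbits and thus lies in $F\setminus X^\circ$. Therefore $Tx$ is closed in $W$, and $\C[W]\to\C[Tx]=\C[T]$ is onto.
\end{proof}

Recall that the Remmert reduction of a normal holomorphically convex space $X$ is a proper surjection $r:X\to X_0$ onto a normal Stein space, with connected fibers and $r_*\Oo_X=\Oo_{X_0}$. Holomorphic actions and holomorphic functions descend to $X_0$.

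\begin{Prop}\label{Prop:Rem}
Let $X$ be a holomorphically convex MF Hamiltonian $T$-space. Then $X_0$ is a Stein MF Hamiltonian $T$-space, and $r$ is an isomorphism over $(X_0)_\reg$.
\end{Prop}
\begin{proof}
Put $d=2n-\dim X_0$. By Sard's theorem and a dimension count, we can choose $x\in X_\reg$ with trivial stabilizer such that $\mu(x)$ is a regular value of $\mu|_{X_\reg}$ and $r^{-1}(r(x))\cap X_\sing$ has dimension $\le d-2$. Let $F$ be an irreducible component of $r^{-1}(r(x))$ through $x$. It is compact, $\dim F\ge d$, and $\mu$ is constant on it.

The connected components of the manifold $\mu^{-1}(\mu(x))\cap X_\reg$ are orbits. Hence the connected set $F\cap X_\reg$ lies in $Tx\cong T$. The characters of $T$ give holomorphic functions separating its points. They extend to the normalization of $F$, since $F\cap X_\sing$ has codimension $\ge2$ in $F$. So they are constant, $F$ is a point, and $d=0$.

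As the fibers are connected and $X_0$ is normal, $r$ is an isomorphism over the complement of an analytic subset of codimension $\ge2$. Thus $\omega$ descends and extends to $(X_0)_\reg$. The extension is nondegenerate, because its degeneracy locus would be a divisor.

The map $r^{-1}((X_0)_\reg)\to(X_0)_\reg$ preserves the symplectic forms, so it is a local isomorphism at smooth points. By Lemma \ref{Lem:pure} it is a local isomorphism everywhere. Its fibers are connected, so it is an isomorphism.
\end{proof}

\section{Model spaces}\label{S:mod}
Fix $(\nu_i,m_i)_{i\in I}$ as in the introduction. For $w\in\R^I_{\ge0}$ put $p_w(k)=\sum w_ik_i\nu_i$. We begin with a version of the Cayley trick \cite{HRS}.

\begin{Lem}\label{Lem:Cayley}
Let $\TT$ be a tiling. Then {\rm(T2)} holds with $p_w$ in place of $p$ for all $w\in\R^I_{>0}$, and every $\TT_J$ is a tiling.
\end{Lem}
\begin{proof}
We change or delete one weight at a time. So fix all weights but $w_1=s\ge0$, write $p_s$ for $p_w$, and assume (T2) for some $s_0>0$. It suffices to work on each line $L$ parallel to $\nu_1$ that meets $p_0(Q)$. Identify $L$ with $\R$ so that $\nu_1$ is the unit step. Then $p_s(Q)\cap L=[\alpha,\beta+sm_1]$, where $[\alpha,\beta]=p_0(Q)\cap L$.

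Relative interiors commute with Minkowski sums. Hence the set of $B\in\TT$ such that $\ri p_s(B)$ meets $L$ is independent of $s\ge0$. For such $B$,
$$(\ri p_s(B))\cap L=\ri[\alpha_B+sa_1,\ \beta_B+sb_1],\qquad\text{where }[\alpha_B,\beta_B]=p_0(B)\cap L.$$
For $s=s_0$ these sets partition a segment. Number the boxes $B_0,\dots,B_{2h}$ from left to right. The even ones give points and the odd ones give open intervals.

Let $B=B_{2j+1}$. The left end of its interval lies in the relative interior of a proper face of $p_{s_0}(B)$. By (T1) and (T2), $B_{2j}=B^\chi$ for some $\chi$, and necessarily $\pair\chi{\nu_1}>0$. For every $s\ge0$ the face $p_s(B^\chi)$ meets $L$. Since $\chi$ increases along $L$, it does so exactly at the left end of $p_s(B)\cap L$. Likewise, $B_{2j+2}$ gives the right end for every $s$.

For $B_0$ we have $\alpha_{B_0}+s_0a_1=\alpha$, while $\alpha_{B_0}\ge\alpha$ and $a_1\ge0$. So $\alpha_{B_0}=\alpha$ and $a_1=0$. The same reasoning applies to $B_{2h}$. Thus, for every $s\ge0$, our segments follow each other end to end and fill $p_s(Q)\cap L$. For $s>0$ no odd segment degenerates, which proves (T2).

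Suppose that the segment of $B=B_{2j+1}$ degenerates at $s=0$. Then the face $p_0(B^\chi)$ meets $\ri p_0(B)$, so $\chi$ is constant on $p_0(B)$. This means that $B_{2j}$ and $B$ have the same projection to $\R^{I\setminus\{1\}}$, and similarly for $B_{2j+2}$. This proves (T2) for the projected boxes. Property (T1) for them is clear.
\end{proof}

\begin{Ex}\label{Ex:model}
Let $(\varepsilon_i)$ be the standard basis of $\R^I$. For a box $B$ and $J\subset I$, let $\sigma_{B,J}\subset\R^I\oplus\Lambda_\R$ be the cone generated by $(\varepsilon_i,a_i\nu_i)$ and $(\varepsilon_i,b_i\nu_i)$, $i\in J$. Its faces are the cones $\sigma_{B^\chi,J'}$ with $J'\subset J$, and
$$\ri\sigma_{B,J}=\{(w,v)\mid w\in\R^J_{>0},\ v\in\ri p_w(B)\}.$$
Let $L_B$ be the affine toric variety of $\sigma_{B,I}$ for the torus $(\C^\times)^I\times T$. Denote the coordinates on the first factor by $z_i$ and the characters of the second by $t^\chi$. Then
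\begin{equation}\label{eq:e}
\C[L_B]=\bigoplus_{\chi\in\X}\C[z_i:i\in I]\,e^B_\chi,\qquad
e^B_\chi=t^\chi\prod_i z_i^{-\min(a_i\pair\chi{\nu_i},\,b_i\pair\chi{\nu_i})}.
\end{equation}
If $\TT$ is a tiling, Lemma \ref{Lem:Cayley} shows that the cones $\sigma_{B,J}$, $B\in\TT$, form a fan with support $\sigma_{Q,I}$. Its toric variety $L_\TT$ is therefore proper over $L_Q$.

Now fix $y\in\t^*$ and map $\t^*$ to $\C^I$ by $z_i=H_{\nu_i}-H_{\nu_i}(y)$. The {\it model spaces centered at $y$} are
$$M_B=\t^*\times_{\C^I}L_B,\qquad M_\TT=\t^*\times_{\C^I}L_\TT.$$
The spaces $M_B$, $B\in\TT$, form an open cover of $M_\TT$, and $M_{B^\chi}$ is open in $M_B$. If $B$ is a point, then $M_B\cong\t^*\times T$, and the $e^B_\chi$ become the characters of $T$. We write $M_B(U)$, $M_\TT(U)$ for the parts over $U\subset\t^*$.

Let $E=\{\prod z_i=0\}\subset\t^*$. Over $\t^*\setminus E$ every model equals $(\t^*\setminus E)\times T$. This set carries the form
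$$\omega_0=\sum_{j=1}^n d\log t_j\wedge dH_j,$$
where $t_j=t^{\chi_j}$ and the $H_j$ correspond to the dual basis of $\Lambda$. The form does not depend on the basis. The substitution $t^\chi\mapsto t^\chi\prod z_i^{-a_i\pair\chi{\nu_i}}$ preserves $\omega_0$, since $dz_i=dH_{\nu_i}$. It identifies $M_B$ with the model of the translated box $\prod[0,b_i-a_i]$.
\end{Ex}

\begin{Lem}\label{Lem:model}
\begin{enumerate}
\item $M_B$ and $M_\TT$ are MF Hamiltonian $T$-spaces, with form extending $\omega_0$ and with the projection to $\t^*$ as moment map. The subset $(\t^*\setminus E)\times T$ is dense, and $M_\TT\to M_Q$ is a proper modification.
\item The holomorphic functions of weight $\chi$ on $M_B(U)$ form the module $\Oo(U)e^B_\chi$. Finitely many $e^B_\chi$ give a closed embedding $M_B\to\t^*\times W$. If $U$ is Stein, then $M_B(U)$ is Stein with quotient $U$.
\item If the $z_i$ with $i\notin J$ have no zeros on $U$, then the identity of $(U\setminus E)\times T$ extends to an isomorphism $M_\TT(U)\cong M_{\TT_J}(U)$.
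\end{enumerate}
\end{Lem}
\begin{proof}
(1) The variety $L_B$ is Cohen--Macaulay \cite{Ho}, and it is flat over $\C^I$ by (\ref{eq:e}). Hence $M_B$ is Cohen--Macaulay and flat over $\t^*$ with $n$-dimensional fibers. This gives the density. It also shows that the preimage of the pairwise intersections of the hyperplanes $\{z_i=0\}$ has codimension $\ge2$.

Consider a point of $\t^*$ where exactly one $z_i$ vanishes. Translate the box and use a basis of $\Lambda$ starting with $\nu_i$. Over a neighborhood of this point, $M_B$ is then an open subset of
$$\{uu'=z_i^{b_i-a_i}\}\times T^*(\C^\times)^{n-1},$$
and $\omega_0$ is the sum of $du\wedge dz_i/u$ and the standard form of the second factor. So $M_B$ is smooth and symplectic outside codimension two. By Serre's criterion it is normal, and $\omega_0$ extends to a symplectic form on the whole smooth locus. Properness is preserved by base change.

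(2) Choose a one-point box $\{k\}=B^{\chi'}$ contained in $B^\chi$. On the open subset $M_{\{k\}}(U)\cong U\times T$ the function $e^B_\chi=e^{\{k\}}_\chi$ is the character $\chi$. This gives the first claim. The others follow from it and from (\ref{eq:e}).

(3) The part of $L_\TT$ where $z_i\ne0$ for all $i\notin J$ is $L_{\TT_J}\times(\C^\times)^{I\setminus J}$.
\end{proof}

Choose $u\in\t^*$ with $\pair u{\nu_i}\ne0$ for all $i$. For a rational point $q=v/N$, with $v\in\Lambda$ and $N\in\Z_{>0}$, consider the arc
$$\kappa_q(s)=(y+s^Nu,\ v(s))\in(\t^*\setminus E)\times T,\qquad s\ne0.$$
By (\ref{eq:e}), there are nonzero constants $C_\chi$ such that
\begin{equation}\label{eq:arc}
e^B_\chi(\kappa_q(s))=C_\chi\,s^{N(\pair\chi q-\min_{p(B)}\chi)}.
\end{equation}
So as $s\to0$ the arc converges in $M_B$ if $q\in p(B)$, and has no limit point in $M_B$ otherwise.

\begin{Lem}\label{Lem:sep}
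Let $U$ be a neighborhood of $y$. Suppose that $M_B(U)$ and $M_{B'}(U)$ are equivariantly embedded as open subsets of one Hausdorff $T$-space, and that the embeddings agree on $(U\setminus E)\times T$. If $\ri p(B)$ meets $\ri p(B')$, then $B=B'$.
\end{Lem}
\begin{proof}
Take a rational point $q$ in the intersection. The arc $\kappa_q$ converges in both open sets, necessarily to the same point $x$. Let $\X_B$ be the group of characters constant on $p(B)$. By (\ref{eq:arc}), $x$ lies in the closed subset of the fiber of $M_B$ over $y$ given by $e^B_\chi=0$, $\chi\notin\X_B$. This subset is one orbit, because $e^B_\chi e^B_{\chi'}=e^B_{\chi+\chi'}$ for $\chi,\chi'\in\X_B$. By (S1), every orbit of the fiber has $x$ in its closure. So the whole fiber lies in $M_{B'}(U)$.

Let $\chi$ be nonzero on all $\nu_i$, and write $B^\chi=\{k\}$. By what we have just shown, each $e^{B'}_\theta$ is holomorphic near the fiber of $M_{\{k\}}$ over $y$. Hence the monomial $e^{B'}_\theta/e^{\{k\}}_\theta$ in the pairwise coprime functions $z_i$ is holomorphic at $y$. This says that
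$$k_i\pair\theta{\nu_i}\ge\min(a'_i\pair\theta{\nu_i},\,b'_i\pair\theta{\nu_i})\qquad\text{for all }i\text{ and all }\theta\in\X,$$
that is, $k\in B'$. The opposite corner $B^{-\chi}$ lies in $B'$ as well, so $B\subset B'$. By symmetry $B=B'$.
\end{proof}

\section{Local structure}\label{S:loc}
Since $\psi$ is \'etale, we identify small open subsets of $Y$ with their images in $\t^*$.

Let $X$ be a Stein MF Hamiltonian $T$-space whose quotient is a convex domain $U\subset\t^*$, and suppose that $X$ is embedded in $U\times W$ as in (S2). A {\it frame} on $X$ consists of a hypersurface $E\subset U$, possibly empty, and an equivariant holomorphic map $t:X_{U\setminus E}\to T$ whose components $t^\chi$ are meromorphic on $X$. A frame identifies $X_{U\setminus E}$ with $t^{-1}(1)\times T$, and hence with $(U\setminus E)\times T$.

Let $P$ be an irreducible component of $\pi^{-1}(E)$. By Proposition \ref{Prop:etale}, $\pi$ is a submersion at a general point of $P$. So $\pi(P)$ contains an open subset of exactly one irreducible component $D$ of $E$, and $\ord_P\pi^*g=\ord_Dg$ for meromorphic $g$. We say that $P$ lies over $D$. Define $v(P)\in\Lambda$ by $\pair\chi{v(P)}=\ord_Pt^\chi$, and put
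$$V_D=\{v(P)\mid P\text{ lies over }D\}.$$
This set is nonempty, since $\pi$ is onto.

\begin{Lem}\label{Lem:rec}
Let $M_B$ be a model centered at a point of $U$, and let $D_i=U\cap\{z_i=0\}$. Suppose that each $D_i$ is a component of $E$, that $V_{D_i}$ has convex hull $[a_i,b_i]\nu_i$, and that $V_D=\{0\}$ for all other components $D$. Then $(\pi,t)$ extends to an equivariant biholomorphism $X\to M_B(U)$.
\end{Lem}
\begin{proof}
Regard $e^B_\chi$ as a meromorphic function on $X$. Its order along every $P$ is nonnegative, so it is holomorphic by normality. By Lemma \ref{Lem:model}(2), $(\pi,t)$ extends to a holomorphic map $X\to M_B(U)$.

Conversely, let $f$ be a coordinate on $W$ of weight $\chi$. Then $f=g\,e^B_\chi$ with $g\in\Oo(U\setminus E)$. Over each $D$ there is a $P$ with $\ord_Pe^B_\chi=0$. Using a local section of $\pi$ through a general point of $P$, we see that $g$ extends across some point of $D\cap E_\reg$. By (E1), $g\in\Oo(U)$. So $f$ is holomorphic on $M_B(U)$, and the inverse of $(\pi,t)$ extends too. The two extensions are mutually inverse by density.
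\end{proof}

\begin{Thm}\label{Thm:Stein}
Let $X$ be a Stein MF Hamiltonian $T$-space and $y\in Y$. Then $X_U\cong M_Q(U)$ for some convex neighborhood $U$ of $y$ and some model $M_Q$ centered at $y$.
\end{Thm}
\begin{proof}
{\it Step 1.} Take $U$ as in (S2). By Proposition \ref{Prop:etale}(3), there are nonzero semiinvariants $f_j,f'_j$ on $X_U$ of weights $\chi_j,-\chi_j$. Put $h=\prod f_jf_j'\in\Oo(U)$ and $E=\{h=0\}$. By the Weierstrass preparation theorem, we may shrink $U$ to a polydisc in which $E$ has finitely many irreducible components, all containing $y$. Choose a reduced equation $z_D\in\Oo(U)$ for each component $D$.

The functions $t_j=f_j$ define a frame. The sets $V_D$ are finite, since $0\le\ord_Pf_j\le\ord_Dh$. Let $v_D$ be the least element of $V_D$, and replace $t^\chi$ by $t^\chi\prod_Dz_D^{-\pair\chi{v_D}}$. Now each $V_D$ has least element $0$.

{\it Step 2.} On $(U\setminus E)\times T$ the form $\omega-\omega_0$ is invariant and is annihilated by all $\xi_*$. So it equals $\pi^*\beta$ for a closed holomorphic 2-form $\beta$ on $U\setminus E$.

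Let $P$ lie over $D$, and put $v=v(P)$. Near a general point of $P$, the function $t_j$ is $z_D^{\pair{\chi_j}v}$ times a unit. Hence $\omega_0-d\log z_D\wedge dH_v$ is holomorphic there, and so is $\omega$. Using a local section of $\pi$ and (E1), we conclude that
\begin{equation}\label{eq:res}
\beta+d\log z_D\wedge dH_v\quad\text{extends across }D\cap E_\reg\text{ for every }v\in V_D.
\end{equation}
Taking $v=0$, we see that $\beta$ is holomorphic on $U$.

If $v\in V_D$ is nonzero, (\ref{eq:res}) now shows that $dz_D\wedge dH_v$ vanishes along $D$. So $H_v$ is constant on $D$. Thus $D$ is a wall of $U$, and $v$ is a positive multiple of $\nu_D$. Therefore either $V_D=\{0\}$, or $D$ is a wall and $V_D$ has convex hull $[0,m_D]\nu_D$ with $m_D>0$. Lemma \ref{Lem:rec} identifies $X_U$ with $M_Q(U)$, equipped with the form $\omega_0+\pi^*\beta$.

{\it Step 3.} Write $\beta=d(\sum\eta_j\,dH_j)$ with $\eta_j\in\Oo(U)$, and replace $t_j$ by $t_j\exp\eta_j$. This does not change the sets $V_D$, and for the new frame $\omega=\omega_0$.
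\end{proof}

\begin{Thm}\label{Thm:loc}
Let $X$ be any MF Hamiltonian $T$-space, and let $x\in X$ be a point whose stabilizer is an algebraic subgroup of $T$. Then $x$ has a $T$-stable open neighborhood isomorphic to $M_Q(U)$, where $U$ is a convex neighborhood of $\mu(x)$ and $M_Q$ is a model centered at $\mu(x)$.
\end{Thm}
\begin{proof}
The group $T/T_x$ is an algebraic torus, and $Kx$ is the image of its maximal compact subgroup under a holomorphic immersion. So $Kx$ is totally real in local embeddings of $X$ into affine spaces.

In finitely many such embeddings, take the squared distance to $Kx$. These functions vanish to second order on $Kx$, and their Levi forms are positive definite there. Glue them by a partition of unity and average over $K$. On a neighborhood of $Kx$ we obtain a $K$-invariant strictly plurisubharmonic function $\rho\ge0$ with zero set $Kx$. For small $\epsilon$, the component $N$ of $\{\rho<\epsilon\}$ containing $Kx$ has the strictly plurisubharmonic exhaustion $(\epsilon-\rho)^{-1}$. So $N$ is Stein \cite{Nar}.

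By (S3), the inclusion of $N$ extends to an equivariant map $j:N^\C\to X$. It is a local isomorphism, because $N^\C=T\cdot N$. Pulling back $\omega$ and $\mu$ makes $N^\C$ a Stein MF Hamiltonian space. By Theorem \ref{Thm:Stein}, $x$ has a neighborhood $M_Q(U)$ in $N^\C$.

Consider the points of $(U\setminus E)\times T$ that $j$ maps into the dense open set of (H1). They form a dense open subset of $M_Q(U)$. Two of them with the same image have the same moment. Hence they differ by an element of $T$, which fixes the image and so is trivial. By (E2), $j$ is an open embedding on $M_Q(U)$.
\end{proof}

Now let $X$ be holomorphically convex and $y\in Y$. By Proposition \ref{Prop:Rem} and Theorem \ref{Thm:Stein}, we can identify $(X_0)_U$ with $M_Q(U)$, for a model centered at $y$. Fix any such identification, and let $E$ be as in Example \ref{Ex:model}. By Proposition \ref{Prop:Rem} again, $X_{U\setminus E}=(U\setminus E)\times T$.

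\begin{Thm}\label{Thm:conv}
There is a tiling $\TT$ such that, after shrinking $U$, the identity of $(U\setminus E)\times T$ extends to an isomorphism $M_\TT(U)\to X_U$.
\end{Thm}
\begin{proof}
{\it Step 1. All stabilizers on $X_U$ are algebraic.} Embed $T$ in $(\mathbb P^1)^n$ by the characters $\chi_j$, and put $f_j=e^Q_{\chi_j}\in\Oo(X_U)$. Let $A$ be the analytic set of triples $(g,x,x')\in(\mathbb P^1)^n\times X_U\times X_U$ satisfying $\pi(x)=\pi(x')$ and the homogenized equations $f_j(x')=g_jf_j(x)$. Let $A'\subset A$ be the analytic subset where $g\notin T$ or $\pi(x)\in E$.

The set $A\setminus A'$ is the graph of the action on the dense subset $X_{U\setminus E}$. Its closure $\Gamma$ is a union of irreducible components of $A$, and so is analytic. By continuity, $\Gamma\cap(T\times X_U\times X_U)$ is the graph of the action on $X_U$. Hence $T_x$ is the intersection of $T$ with $\{g\in(\mathbb P^1)^n\mid(g,x,x)\in\Gamma\}$. The latter set is algebraic by Chow's theorem.

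{\it Step 2. Charts.} Let $\TT$ be the set of boxes $B\subset Q$ such that, over some neighborhood of $y$, the identity extends to an open embedding of $M_B$ into $X$. This set is finite and satisfies (T1). We claim that these charts cover $\pi^{-1}(y)$.

Let $x\in\pi^{-1}(y)$. Theorem \ref{Thm:loc} gives a $T$-stable Stein neighborhood $X'\subset X_U$ of $x$, with convex quotient $U'\subset U$ and with an embedding as in (S2). The fibers of $X$ over $U'\setminus E$ are single orbits, so they lie in $X'$. Thus $(E\cap U',t)$ is a frame on $X'$.

Let $P\subset X'$ lie over $\{z_i=0\}$. All $e^Q_\chi$ are holomorphic on $X'$, so
$$\pair\chi{v(P)}\ge\min(0,m_i\pair\chi{\nu_i})\qquad\text{for all }\chi\in\X.$$
This means that $v(P)\in[0,m_i]\nu_i$. Since $\nu_i$ is primitive, the convex hull of these vectors is $[a_i,b_i]\nu_i$ with integers $0\le a_i\le b_i\le m_i$. By Lemma \ref{Lem:rec}, $X'=M_B(U')$ for $B=\prod[a_i,b_i]$. This proves the claim.

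{\it Step 3. $\TT$ is a tiling.} Shrink $U$ so that all the charts are defined over it. The sets $\ri p(B)$, $B\in\TT$, are disjoint by Lemma \ref{Lem:sep}.

Let $q\in p(Q)$ be rational. The arc $\kappa_q$ converges in $M_Q(U)$. Since $r$ is proper, the arc has a limit point in $\pi^{-1}(y)$. This point lies in some chart $M_B(U)$, so $q\in p(B)$ by (\ref{eq:arc}). The finitely many closed sets $p(B)$ therefore cover $p(Q)$. By (T1), so do their relative interiors.

{\it Step 4.} The charts agree on a dense subset, so they glue to a local isomorphism $M_\TT(U)\to X_U$. It is injective by (E2). It is proper, because both spaces are proper over $M_Q(U)$. Its image is thus closed and dense, so it is an isomorphism.
\end{proof}

\section{The sheaf $\Aut$}\label{S:aut}
Let $Y$ be a manifold with an \'etale map to $\t^*$, let $\D$ be a locally finite sum of walls, and let $\TT$ be a tiling of $\D$. For each $y$ take a convex neighborhood $U_y$ that meets only those walls of $\D$ which contain $y$, and on which the compatibility condition for $\TT_y$ holds. By Lemma \ref{Lem:model}(3), the spaces $M_{\TT_y}(U_y)$ glue by maps that are the identity away from the walls. We obtain a Hamiltonian space $M(\D,\TT)$ over $Y$.

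A holomorphic map $g:U\to T$ acts on $M(\D,\TT)_U$ by $x\mapsto g(\pi(x))x$. It changes $\omega$ by $\sum d\log\chi_j(g)\wedge dH_j$. Let $\Aut$ be the sheaf of those $g$ for which this form vanishes. It depends only on $Y$ and $\psi$.

\begin{Lem}\label{Lem:rigid}
Let $f:M(\D,\TT)\to M(\D',\TT')$ be an isomorphism over $Y$. Then $\D=\D'$, $\TT=\TT'$, and $f$ is given by a unique section of $\Aut$.
\end{Lem}
\begin{proof}
Away from the walls, $f$ is given by a unique holomorphic map $g$ to $T$. We work near a point $y$, and allow zero multiplicities so that $\D$ and $\D'$ have the same walls $\{z_i=0\}$. By Lemma \ref{Lem:model}, the sheaves of functions of weight $\chi$ on the two spaces are freely generated by $e^Q_\chi$ and $e^{Q'}_\chi$. Hence
$$\chi(g)=(\text{unit})\cdot\prod_i z_i^{(m_i-m_i')\max(0,-\pair\chi{\nu_i})}.$$
Multiplying these equations for $\chi$ and $-\chi$, we get $m_i=m_i'$. Then every $\chi(g)$ is a unit, so $g$ extends across the walls. It lies in $\Aut$ because $f$ is symplectic.

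Composing $f$ with $g^{-1}$, we may assume that $f$ is the identity away from the walls. Now Lemma \ref{Lem:sep} and (T2) give $\TT_y=\TT_y'$.
\end{proof}

So the automorphism sheaf is the same as in the smooth Stein case, where it was computed in \cite[Section 3]{L}. We recall the argument.

\begin{Lem}\label{Lem:coh}
If $Y$ is Stein, there is a natural isomorphism $H^1(Y,\Aut)\cong H^2(Y,\C\oplus\Lambda)$.
\end{Lem}
\begin{proof}
Using $\psi$, identify 1-forms on $Y$ with $\t$-valued functions. The map $\exp(2\pi\sqrt{-1}\,\eta)$ lies in $\Aut$ exactly when $d\eta=0$. So $f\mapsto\exp(2\pi\sqrt{-1}\,df)$ is an epimorphism $\Oo_Y\to\Aut$. Its kernel consists of the functions locally of the form $\lambda+H_v$, with $\lambda\in\C$ and $v\in\Lambda$. By Cartan's Theorem B, the connecting homomorphism is bijective.
\end{proof}

\section{Uniqueness}\label{S:uniq}
Let $X$ be a holomorphically convex MF Hamiltonian $T$-space. Propositions \ref{Prop:etale} and \ref{Prop:Rem} provide the Stein manifold $Y$ and the \'etale map $\psi$.

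By Theorem \ref{Thm:conv} and Lemmas \ref{Lem:Cayley} and \ref{Lem:model}(3), $Y$ is covered by open sets $U_a$ over which $X$ is isomorphic to a space $M(\D_a,\TT_a)$. By Lemma \ref{Lem:rigid}, the pairs $(\D_a,\TT_a)$ are independent of all choices and agree on overlaps. They define a sum of walls $\D$ on $Y$ and a tiling $\TT$ of $\D$.

Thus $X$ is isomorphic to $M(\D,\TT)$ locally over $Y$. By the same lemma, the transition maps form a 1-cocycle in $\Aut$, and other local isomorphisms change it by a coboundary. Let $c\in H^2(Y,\C\oplus\Lambda)$ correspond to its class under Lemma \ref{Lem:coh}. We put $\Y_X=(Y,\psi,\D,\TT,c)$.

\begin{proof}[Proof of Theorem \ref{Thm:1}]
The construction of $\Y_X$ is canonical, so isomorphic spaces have isomorphic 5-tuples.

Let $\varphi:\Y_X\to\Y_{X'}$ be a morphism. It is \'etale, and $Y\times_{Y'}M(\D',\TT')=M(\D,\TT)$. So $Y\times_{Y'}X'$ is obtained by regluing $M(\D,\TT)$ along the pull-back of a cocycle of $X'$. The corresponding class is $\varphi^*c'=c$. By Lemma \ref{Lem:coh}, on a common refinement of the covers this cocycle differs from that of $X$ by the coboundary of some cochain $(g_a)$. The automorphisms $g_a$ glue to an isomorphism $X\cong Y\times_{Y'}X'$. If $\varphi$ is an isomorphism, we get $X\cong X'$.
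\end{proof}

\begin{Rem}\label{Rem:c}
The arXiv version of \cite{L} defines a class in $H^2(Y,\C)$ by means of an invariant holomorphic 1-form $\alpha$ on $X$ with $\alpha(\xi_*)=H_\xi$. Such a form need not exist. On the surface $uu'=z(z-1)$ with $\mu=z$, the function $\alpha(\xi_*)$ vanishes at both fixed points, whereas $\mu$ takes different values at them. This is why we define $c$ directly by the gluing cocycle. The description of isomorphism classes as a torsor under $H^1(Y,\Aut)$ in \cite{L} is unaffected.
\end{Rem}

\section{Existence}\label{S:ex}
\begin{proof}[Proof of Theorem \ref{Thm:2}]
Let $(Y,\psi,\D,\TT,c)$ be a 5-tuple. The trivial tilings form a tiling $\TT^0$ of $\D$. Reglue $M(\D,\TT)$ and $M(\D,\TT^0)$ along one cocycle in $\Aut$ representing $c$. We get MF Hamiltonian $T$-spaces $X$ and $X_0$ over $Y$, and a proper modification $r:X\to X_0$.

We check that $X_0$ is Stein by the argument of \cite[Proposition 2.10]{L}. By Lemma \ref{Lem:model}(2), the functions of weight $\chi$ on $X_0$ form a line bundle on $Y$. Given $y\in Y$, Cartan's Theorem A provides a global section that generates it at $y$. By the same lemma, finitely many such sections, together with $\pi$, give a closed embedding $(X_0)_U\to U\times W$ for some neighborhood $U$ of $y$.

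Hence global functions separate the points of each fiber. Functions on $Y$ separate different fibers. Next, let $(x_k)$ be a sequence in $X_0$ without limit points. If $(\pi(x_k))$ has no limit point, some function on $Y$ is unbounded on it. If it has a limit point $y$, one of the sections chosen for $y$ is unbounded on $(x_k)$. So $X_0$ is holomorphically separable and holomorphically convex, that is, Stein.

It follows that $X$ is holomorphically convex with Remmert reduction $X_0$. The quotient of $X_0$ is $Y$ by Lemma \ref{Lem:model}(2). By construction, $\Y_X$ is the given 5-tuple.

The space $X$ is Stein exactly when $r$ is an isomorphism. By Lemma \ref{Lem:rigid}, this means $\TT=\TT^0$.

It remains to decide when a chart $M_B(U)$, centered at $y\in U$, is smooth. After translating the box, it is the Stein model with multiplicities $b_i-a_i$. If $B$ is unimodular, (\ref{eq:e}) shows that $M_B\cong\C^{2k}\times T^*(\C^\times)^{n-k}$. Conversely, the slice theorem \cite[Theorem 2.4]{L} says that a smooth Stein MF Hamiltonian space is isomorphic to such a unimodular model near each fiber of the quotient map. So if $M_B(U)$ is smooth, then $B$ is unimodular by Lemma \ref{Lem:rigid}. Compare \cite[Lemma 3.14]{AP}.
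\end{proof}

\section{Conical varieties}\label{S:con}
\begin{proof}[Proof of Theorem \ref{Thm:3}]
{\it Step 1. From triples to varieties.} Given $(\D,\TT,\gamma)$, consider the algebraic variety $M_\TT$ centered at $0$. The action
\begin{equation}\label{eq:act}
s\cdot(u,g)=(s^\ell u,\ \gamma(s)g)
\end{equation}
on $(\t^*\setminus E)\times T$ extends to $M_\TT$, since it is induced by a one-parameter subgroup of the torus of $L_\TT$. It scales $\omega_0$ with weight $\ell$. We have $\C[M_\TT]=\C[M_Q]=\bigoplus_\chi\C[\t^*]e^Q_\chi$ and
$$\deg e^Q_\chi=\pair\chi\gamma-\ell\min_{p(Q)}\chi.$$
So $M_\TT$ is conical exactly when these degrees are positive for all $\chi\ne0$, that is, when $\gamma$ is interior to $\ell\,p(Q)$. The variety determines $\D$ and $\TT$ by Lemma \ref{Lem:rigid}. It also determines $\gamma$, because $\deg e^Q_\chi$ is the least degree of a function of weight $\chi$.

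{\it Step 2. From varieties to triples.} Let $X$ be conical of weight $\ell$. It is holomorphically convex with Remmert reduction $X_0=\Spec\C[X]$. The \'etale map $\psi:Y\to\t^*$ is $\C^\times$-equivariant, and both actions contract the space to a point. Hence $\psi$ is bijective, and $Y=\t^*$.

Embed $X_0$ in a module $W$ by homogeneous semiinvariant generators of $\C[X]$. We run Steps 1 and 2 of the proof of Theorem \ref{Thm:Stein} for $X_0$, with $U=\t^*$, $y=0$, and monomials as $f_j,f'_j$. Then $h$ is a homogeneous polynomial, and we take its irreducible factors as the $z_D$. No shrinking of $U$ is needed.

The resulting $t^\chi$ are homogeneous rational functions, so $\C^\times$ acts by (\ref{eq:act}) for some $\gamma\in\Lambda$. It follows that the holomorphic 2-form $\beta$ on $\t^*$ has weight $\ell$. But nonzero homogeneous holomorphic 2-forms on $\t^*$ have weight at least $2\ell$. So $\beta=0$, and the rational frame $t$ already identifies $X_0$ with $M_Q$ as a Hamiltonian space.

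By Theorem \ref{Thm:conv}, there is a tiling $\TT$ such that the birational map $M_\TT\dashrightarrow X$ given by this frame is biholomorphic over a neighborhood of $0\in\t^*$. The map is $\C^\times$-equivariant, so it is biholomorphic everywhere. Its graph is the closure of the graph of a rational map, hence algebraic. By Zariski's main theorem, the map is an isomorphism of varieties.

{\it Step 3. Comparison with \cite{AP}.} A hypertoric variety in the sense of \cite{AP} is conical of weight $2$ in our sense. So it is some $M_\TT$ with the action (\ref{eq:act}).

We recall the construction of \cite[Sections 3 and 4]{AP}. Let $\mathbf a$ be the list containing $m_i$ copies of each $\nu_i$. Consider the symplectic vector space with Darboux coordinates $x_{ik},y_{ik}$ of degree $1$, where $1\le k\le m_i$. Let $G$ be the kernel of the map $(\C^\times)^{\sum m_i}\to T$ defined by $\mathbf a$. Given a sign vector $\mathbf u$, one inverts $x_{ik}$ when $u_{ik}=+$ and $y_{ik}$ when $u_{ik}=-$, and takes the affine Hamiltonian reduction by $G$ at level zero. The result is the chart attached to the zonotope
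$$Z(\mathbf a,\mathbf u)=\sum_{u_{ik}=0}[-1,1]\nu_i+\sum_{u_{ik}=+}\nu_i-\sum_{u_{ik}=-}\nu_i.$$
The variety of a tiling is glued from these charts along the open inclusions given by faces. Translating the tiling by a cocharacter twists the $\C^\times$-action by that cocharacter.

For $B\in\TT$, let $u_{ik}$ be $-$ for $k\le a_i$, be $0$ for $a_i<k\le b_i$, and be $+$ for $k>b_i$. Then $Z(\mathbf a,\mathbf u)=\gamma_0-2p(B)$, where $\gamma_0=\sum m_i\nu_i$. On the reduction we have $x_{ik}y_{ik}=z_i$. Put $t^\chi=\prod x_{ik}^{\pair\chi{\nu_i}}$. Every $G$-invariant monomial of weight $\chi$ on the chart is $e^B_\chi$ times a monomial in the $z_i$, and $e^B_\chi$ itself occurs. So the chart is $M_B$. The reduced form is $\sum d\log x_{ik}\wedge dz_i=\omega_0$, and the gluing maps preserve $t$ and the moment map. Finally, $\deg t^\chi=\pair\chi{\gamma_0}$.

After twisting by $\gamma-\gamma_0$, we find that $M_\TT$ is the Poisson $T\times\C^\times$-variety that \cite{AP} attaches to the tiling $\{\gamma-2p(B)\mid B\in\TT\}$.
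\end{proof}

\section{An open problem}
Outside the Stein and algebraic cases, condition (H1) is stronger than effectiveness. For example, let $\Delta^*$ be the punctured unit disc, and let $X$ be the quotient of $\Delta^*\times\C^\times$ by $(q,t)\sim(q,qt)$, with $\omega=d\log t\wedge dq$ and $\mu=q$. This surface is holomorphically convex, and the action of $\C^\times$ is effective and Hamiltonian. However, every orbit is an elliptic curve, so Proposition \ref{Prop:Rem} fails for $X$.

\begin{Prob}
Classify holomorphically convex normal spaces of dimension $2n$ with an effective Hamiltonian action of $T$ whose general stabilizer is infinite and discrete.
\end{Prob}

\begin{thebibliography}{HRS}
\bibitem[AH]{AH} K. Altmann, J. Hausen, {\it Polyhedral divisors and algebraic torus actions}. Math. Ann. 334 (2006), 557--607.
\bibitem[AP]{AP} M. Arbo, N. Proudfoot, {\it Hypertoric varieties and zonotopal tilings}. Int. Math. Res. Not. (2016); arXiv:1511.09138.
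\bibitem[BD]{BD} R. Bielawski, A. Dancer, {\it The geometry and topology of toric hyperk\"ahler manifolds}. Comm. Anal. Geom. 8 (2000), 727--760.
\bibitem[D]{D} T. Delzant, {\it Hamiltoniens p\'eriodiques et images convexes de l'application moment}. Bull. Soc. Math. France 116 (1988), 315--339.
\bibitem[HS]{HS} T. Hausel, B. Sturmfels, {\it Toric hyperk\"ahler varieties}. Doc. Math. 7 (2002), 495--534.
\bibitem[H]{H} P. Heinzner, {\it Geometric invariant theory on Stein spaces}. Math. Ann. 289 (1991), 631--662.
\bibitem[Ho]{Ho} M. Hochster, {\it Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}. Ann. of Math. 96 (1972), 318--337.
\bibitem[HRS]{HRS} B. Huber, J. Rambau, F. Santos, {\it The Cayley trick, lifting subdivisions and the Bohne--Dress theorem on zonotopal tilings}. J. Eur. Math. Soc. 2 (2000), 179--198.
\bibitem[L]{L} I. Losev, {\it Classification of multiplicity free Hamiltonian actions of algebraic tori on Stein manifolds}. J. Symplectic Geom. 7 (2009), 295--310. Numbering refers to arXiv:0706.0632.
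\bibitem[N1]{N1} Y. Namikawa, {\it Towards a characterization of toric hyperk\"ahler varieties among symplectic singularities}. Selecta Math. 32 (2026); arXiv:2408.03012.
\bibitem[N2]{N2} Y. Namikawa, {\it Towards a characterization of toric hyperk\"ahler varieties among symplectic singularities II}. arXiv:2603.27454.
\bibitem[Nar]{Nar} R. Narasimhan, {\it The Levi problem for complex spaces II}. Math. Ann. 146 (1962), 195--216.
\bibitem[S]{S} D. Snow, {\it Reductive group actions on Stein spaces}. Math. Ann. 259 (1982), 79--97.
\end{thebibliography}
\end{document}
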